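\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\ps}{p_{\mathrm{Str}}(n)}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global solutions and sharp lifespan for the semilinear\\ Moore--Gibson--Thompson equation in the conservative case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conservative Moore--Gibson--Thompson (MGT) equation $(\beta\partial_t+1)\Box u=|u|^p$ in all space dimensions, without sign conditions on the data. For $1<p\le\ps$, where $\ps$ is the Strauss exponent, every nonzero solution whose data have finite energy with the weight $e^{\kappa|x|}$, $\kappa=p/\beta$, blows up. The rate $p/\beta$ is optimal: for each smaller $\kappa$ there is an infinite-dimensional family of global solutions that behave like $e^{-t/\beta}\phi(x)$. Every global solution with rapidly decreasing data behaves in this way if $n\le4$ or if the data are small. For all nonzero compactly supported data we prove matching upper and lower bounds for the lifespan, the critical case included. Finally, small compactly supported data always generate global energy solutions if and only if $p>\ps$ and $(n-4)p\le n$.
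\end{abstract}

\section{Introduction}

The MGT equation $\tau u_{ttt}+u_{tt}-c^2\Delta u-b\Delta u_t=0$ describes sound in a thermally relaxing fluid. It has a conserved energy when $b=\tau c^2$. Taking $c=1$ and $\tau=b=\beta>0$, we consider
\begin{equation}\label{MGT}
\begin{cases}
\beta u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=|u|^p,&x\in\R^n,\ t>0,\\
(u,u_t,u_{tt})(0,x)=\varepsilon(u_0,u_1,u_2)(x),&x\in\R^n,
\end{cases}
\end{equation}
with $p>1$, $\varepsilon>0$ and real data in $\HH\doteq H^2\times H^1\times L^2$. The lifespan is denoted by $T(\varepsilon)$.

The formal limit $\beta=0$ is the wave equation $\Box u=|u|^p$. Its critical power is the positive root $\ps$ of
\[
\theta=\theta(p,n)\doteq2+(n+1)p-(n-1)p^2,
\]
with $p_{\mathrm{Str}}(1)=\infty$. We refer to \cite{J,Si,YZ,Z} for blow-up and to \cite{J,GLS,T,ZL} for global existence. Lifespan estimates can be found in \cite{LS,LZ,TW,Ta}; the critical lower bound in \cite{LS} is for $n\le8$ or radial data. For $n=3$ and subcritical $p$, John \cite{J} proved blow-up for compactly supported data with no sign condition. Criteria without compact support, for another of John's model equations and under sign conditions on the free wave, are given in \cite{BSY}.

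The work closest to ours is that of Chen and Palmieri \cite{CP}. They assume that the data are nonnegative and compactly supported, that $u_0\not\equiv0$ and that $\varepsilon$ is small. They prove $T(\varepsilon)\lesssim\varepsilon^{-2p(p-1)/\theta}$ for $p<\ps$. If also $u_2\ge\Delta u_0$, they prove $\log T(\varepsilon)\lesssim\varepsilon^{-p(p-1)}$ for $p=\ps$. Further blow-up results are in \cite{CP2,MYFY}, the dissipative equation is treated in \cite{CI}, and \cite{CMQ} contains linear estimates and a recent survey. We know of no earlier global existence theorem or sharp lower bound for the lifespan for \eqref{MGT}.

Our results are as follows.
\begin{itemize}
\item For $p\le\ps$, blow-up needs neither a sign, nor smallness, nor compact support. It occurs for all nonzero data with finite $e^{\kappa|x|}$-weighted energy \emph{if and only if} $\kappa\ge p/\beta$ (Theorem \ref{thm:threshold}).
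\item The obstruction is the relaxation mode $e^{-t/\beta}\phi(x)$, which has no counterpart for the wave equation. Every global solution with rapidly decreasing data is asymptotic to such a mode, and is determined by it, if $n\le4$ or if the data are small (Theorem \ref{thm:class}).
\item We determine the order of $T(\varepsilon)$, and of $\log T(\varepsilon)$ in the critical case, for all nonzero compactly supported data and all $n$ (Theorem \ref{thm:life}). On the relaxation mode the effective amplitude is $\varepsilon^p$ instead of $\varepsilon$.
\item Small data global existence in $\HH$ holds exactly for $p>\ps$ with $(n-4)p\le n$ (Theorem \ref{thm:global}).
\end{itemize}

For existence we prove a dyadic version, without logarithmic loss, of the weighted Strichartz estimates of Georgiev, Lindblad and Sogge \cite{GLS} and Tataru \cite{T}. As in \cite{T}, a conformal change of variables is used. For blow-up we combine rescaled cut-off functions \cite{MP} with superpositions of plane waves, in the spirit of \cite{YZ,ISW}. Our plane waves avoid the bulk of the data, so that no sign enters. The unknown $\beta u_t+u$ and the formula for $\Box u$ are taken from \cite{CP}.

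Section \ref{s:lin} contains the linear estimates and Section \ref{s:ex} the existence results. The lifespan is studied in Section \ref{s:life}, and data without compact support in Section \ref{s:class}. Section \ref{s:end} states what remains open.

\medskip\noindent\textbf{Notation.}
We put $a\doteq\frac{n-1}2$, $p_c\doteq\frac{n+3}{n-1}$, $\jb s\doteq(1+|s|^2)^{1/2}$ and $\vec u\doteq(u,u_t,u_{tt})$. Fractions with denominator $n-1$ are infinite for $n=1$. Note that $p\le\ps$ implies $p<p_c$, which implies $(n-4)p<n$. The conjugate exponent of $q$ is $q'$, and $B_R$ is the ball of radius $R$ about the origin. For $\vec f=(f_0,f_1,f_2)$ let
\[
|\vec f|_*\doteq\sum_{i+|\alpha|\le2}|\partial^\alpha f_i|,\qquad \|\vec f\|_{\HH_\kappa}\doteq\big\|e^{\kappa|x|}|\vec f|_*\big\|_{L^2}.
\]
We call $\vec f$ \emph{rapidly decreasing} if $\jb x^\ell|\vec f|_*\in L^2$ for all $\ell$. The substitution $u\mapsto\beta^{2/(p-1)}u(\beta t,\beta x)$ reduces \eqref{MGT} to $\beta=1$. The four theorems are stated for general $\beta$; everywhere else below, $\beta=1$.

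\section{Linear problem for the MGT equation}\label{s:lin}

\subsection{Decoupling and energy estimates}

Let $(\partial_t+1)\Box u=F$ and set $w\doteq u_t+u$, $h\doteq\Box u$. Then
\begin{equation}\label{dec}
\Box w=F,\qquad h_t+h=F,\qquad(1-\Delta)u=w-w_t+h.
\end{equation}
Hence $\vec u\mapsto(w,w_t,h)$ is an isomorphism of $\HH$ onto $H^1\times L^2\times L^2$. With $\M f(t)\doteq\int_0^te^{-s}f(t-s)\,ds$ we have
\begin{equation}\label{mem}
u=e^{-t}u(0)+\M w,\qquad h=e^{-t}h(0)+\M F.
\end{equation}
It follows that the speed of propagation is one and that
\[
\vec u(t)=S(t)\vec u(0)+\int_0^tS(t-s)(0,0,F(s))\,ds,
\]
where $S$ is a strongly continuous group on $\HH$ with $\|S(t)\|\lesssim\jb t+e^{-t}$.

\begin{prop}\label{prop:weight}
For $\kappa\ge0$ and $t\in\R$ we have $\|S(t)\|_{\HH_\kappa\to\HH_\kappa}\lesssim\jb t^2e^{\max\{1,\kappa\}|t|}$.
\end{prop}

\begin{proof}
Take $F=0$, data of norm one, and $\varrho=e^{\min\{\kappa|x|,L\}}$. As $|\nabla\varrho|\le\kappa\varrho$, the energy identity gives $\|\varrho\nabla_{t,x}w\|_2\lesssim e^{\kappa|t|}$, and so $\|\varrho w\|_2\lesssim\jb te^{\kappa|t|}$. By \eqref{mem}, $u$ and $\nabla u$ satisfy the asserted bound. So do $u_t=w-u$, $\nabla u_t$, $u_{tt}=w_t-u_t$ and $\Delta u=u_{tt}-h$. Elliptic estimates on unit balls give $\|\varrho\nabla^2u\|_2\lesssim\|\varrho\Delta u\|_2+\|\varrho u\|_2$. Now let $L\to\infty$.
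\end{proof}

\subsection{A dyadic estimate}

In this subsection $2<m<\frac{2(n+1)}{n-1}$ and $m'\le r\le m$. Thus
\[
e_0\doteq1-(a+1)\big(\tfrac1r-\tfrac1m\big)>0.
\]
For $n\ge2$ let $\tilde E$ be the forward solution operator of $4\partial_\zeta\partial_\sigma-\Delta_y$ on $\R\times\R\times\R^{n-1}$. Under the dilation
\begin{equation}\label{dil}
(\zeta,\sigma,y)\mapsto(B_1\zeta,B_2\sigma,\sqrt{B_1B_2}\,y)
\end{equation}
its $L^r\to L^m$ norm between two regions is multiplied by $(B_1B_2)^{e_0}$.

\begin{lem}\label{lem:slab}
Let $I_d\doteq[d/8,8d]$ and $0<d_1,d_2\le1$. If $f$ is supported in $\{-\zeta\in I_1,\ \sigma\in I_{d_2}\}$, then
\[
\|\tilde Ef\|_{L^m(\{-\zeta\in I_{d_1},\ \sigma\in I_1\})}\lesssim d_1^{1/m}d_2^{1/r'}\|f\|_{L^r}.
\]
\end{lem}

\begin{proof}
The Fourier transform in $y$ and Riemann's formula give
\[
\tilde Ef(\zeta,\sigma)=\frac14\int_0^\infty\!\!\int_0^\infty J_0\big(\sqrt{b_1b_2}\,|D_y|\big)f(\zeta-b_1,\sigma-b_2)\,db_1\,db_2 .
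\]
We first study $Hg(b_2)\doteq\int_1^2J_0(\sqrt{b_1b_2}|D_y|)g(b_1)\,db_1$ as an operator on functions on $[1,2]\times\R^{n-1}$. Let $H_\lambda$, $\lambda=1,2,4,\dots$, be its inhomogeneous Littlewood--Paley pieces in $y$. Plancherel's theorem for the Hankel transform reads
\[
\int_0^\infty\Big|\int_0^\infty J_0(\rho\sqrt{b_1b_2})g(b_1)\,db_1\Big|^2db_2=4\rho^{-2}\int_0^\infty|g|^2\,db_1 .
\]
Together with $|J_0|\le1$ it gives $\|H_\lambda\|_{2\to2}\lesssim\lambda^{-1}$. For $z\gtrsim1$ we have $J_0(z)=\sum_\pm e^{\pm iz}A_\pm(z)$ with symbols $A_\pm$ of order $-1/2$. The dispersive estimate for waves in $\R^{n-1}$ therefore gives $\|H_\lambda\|_{1\to\infty}\lesssim\lambda^{-1/2}\lambda^{n/2}=\lambda^a$. By interpolation $\|H_\lambda\|_{m'\to m}\lesssim\lambda^{a-(2a+2)/m}$, which is summable. The kernel of $H$ is supported in $|y|\le2$. Decomposing into unit cubes, we conclude that $H:L^r\to L^m$ is bounded.

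For dyadic $B_1,B_2$ let $\tilde E_{B_1B_2}$ be the part of $\tilde E$ with $B_i\le b_i<2B_i$. Applying the bound for $H$ on each level set of $\sigma$ in the source, we get
\[
\|\tilde E_{11}f\|_{L^\infty_\zeta L^m_{\sigma,y}}\lesssim\|f\|_{L^1_\sigma L^r_{\zeta,y}}.
\]
Cut the $(\zeta,\sigma)$-plane into unit squares, use H\"older's inequality on each, and rescale by \eqref{dil}. Between the two regions in the statement this gives
\[
\|\tilde E_{B_1B_2}\|_{r\to m}\lesssim(B_1B_2)^{e_0}\min\{1,d_1/B_1\}^{1/m}\min\{1,d_2/B_2\}^{1/r'}.
\]
Only $B_i\le8$ contribute. If $d_i\le2^{-7}$, the supports force $b_i\ge2^{-4}$. Hence $\min\{1,d_i/B_i\}\lesssim d_i$ for every term that contributes, and we can sum because $e_0>0$.
\end{proof}

Let $E$ be the forward solution operator of $\Box$. In the open cone $t>|x|$ its kernel is $c_n(t^2-|x|^2)^{-a}$, with $c_1,c_2>0$. Fix $R>0$ and put $\bar t\doteq t+R+1$. For integers $0\le k\le j$ define
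\[
D_{jk}\doteq\{2^j\le\bar t<2^{j+1},\ 2^k\le\bar t-|x|<2^{k+1}\},\qquad
[f]_{q,j,k}\doteq\Big(2^{-nj-k}\iint_{D_{jk}}|f|^q\Big)^{1/q}.
\]
The measure of $D_{jk}$ is comparable to $2^{nj+k}$.

\begin{prop}\label{prop:dyadic}
Let $n\ge1$ and $\nu\doteq a(\frac1r-\frac1m)$. Put $G(d)\doteq2^{\nu d}$ for $d\ge0$ and $G(d)\doteq2^{ad}$ for $d\le0$. If $F$ is supported in $D_{il}$, then $EF=0$ on $D_{jk}$ unless $i\le j$ and $l\le k$, and
\begin{equation}\label{dyadic}
2^{aj}[EF]_{m,j,k}\lesssim2^{l+(a+1)i}\,G(i-k)\,[F]_{r,i,l}.
\end{equation}
\end{prop}

\begin{proof}
The first claim is causality. If $n=1$ or $k\ge i+3$, the kernel is $O(2^{-a(j+k)})$ between the two sets, and \eqref{dyadic} follows from $\|F\|_1\lesssim2^{ni+l}[F]_{r,i,l}$.

Let $n\ge2$ and $k\le i+2$. Split both sets into finitely many narrow angular sectors. For each pair of sectors we can rotate the coordinates $x=(\hat x,x_n)$ so that $x_n\ge-|x|/2$ on both. Put
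\[
\xi=\bar t+x_n,\qquad\zeta=-1/\xi,\qquad\sigma=(\bar t^2-|x|^2)/\xi,\qquad y=\hat x/\xi.
\]
The coordinates $(\zeta,\sigma,y)$ map the cone $\{\bar t>|x|\}$ onto $\{\zeta<0<\sigma\}$, and a direct computation gives
\[
dt\,dx=\tfrac12\xi^{n+1}d\zeta\,d\sigma\,dy,\qquad
\Box(\xi^{-a}v)=\xi^{-a-2}(4\partial_\zeta\partial_\sigma-\Delta_y)v,
\]
\[
(t_1-t_2)^2-|x_1-x_2|^2=\xi_1\xi_2\big((\zeta_1-\zeta_2)(\sigma_1-\sigma_2)-|y_1-y_2|^2\big).
\]
So the causal order is preserved, and $\xi^aEF=\tilde E(\xi^{a+2}F)$ by uniqueness of forward solutions.

On the sector of $D_{jk}$ we have $-\zeta\in I_{2^{-j}}$ and $\sigma\in I_{2^k}$, and likewise for $D_{il}$. Apply Lemma \ref{lem:slab} and \eqref{dil} with $B_1=2^{-i}$, $B_2=2^k$, $d_1=2^{i-j}$ and $d_2=2^{l-k}$. The contribution to the left side of \eqref{dyadic} is at most a constant times
\[
2^{(j-k)/m}\cdot2^{e_0(k-i)}\,2^{(i-j)/m}\,2^{(l-k)/r'}\cdot2^{(a+2)i}\,2^{(l-i)/r}[F]_{r,i,l}
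=2^{l+(a+1)i+\nu(i-k)}[F]_{r,i,l}.\qedhere
\]
\end{proof}

\subsection{Estimates in the solution space}

Let $1<p<p_c$ and fix $m$ with $p+1<m<\min\{2p,\frac{2(n+1)}{n-1}\}$. Functions on $\Gamma\doteq\{t\ge0,\ |x|\le t+R\}$ are extended by zero. We use the norms
\[
N_T(u)^p\doteq\sup_j2^{apj}\sum_{k\le j}2^k[1_{t\le T}u]^p_{m,j,k},\qquad
N_T^*(F)\doteq\sup_j2^{apj}\sum_{k\le j}2^k[1_{t\le T}F]_{m/p,j,k}.
\]
H\"older's inequality gives $N_T^*(|u|^{p-1}|v|)\le N_T(u)^{p-1}N_T(v)$. For $T\ge2$ set
\[
\Lambda(T)\doteq\begin{cases}T^{\theta/2},&\theta>0,\\ \log T,&\theta=0,\\ 1,&\theta<0,\end{cases}
\qquad
\Lambda_0(T)\doteq\begin{cases}T^{1-ap},&ap<1,\\ \log T,&ap=1,\\ 1,&ap>1.\end{cases}
\]
The function $Z\doteq(\bar t^2-|x|^2)^{-a}1_\Gamma$ satisfies $N_T(Z)^p\lesssim\Lambda_0(T)$.

\begin{prop}\label{prop:N}
For $T\ge2$, fixed $c>0$ and $F$ supported in $\Gamma$,
\begin{align}
N_T(\M EF)&\lesssim\Lambda(T)^{1/p}N_T^*(F),\label{N1}\\
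N_T(\M E(e^{-ct}F))&\lesssim\Lambda_0(T)^{1/p}N_T^*(F).\label{N2}
\end{align}
If $W$ is the free wave on $t\ge0$ with data $(f,g)\in H^1\times L^2$ supported in $B_R$, then
\begin{equation}\label{N3}
N_\infty\Big(W(\cdot-s)-c_nZ\int g\,dx\Big)\lesssim(2+s)^C\|(f,g)\|_{H^1\times L^2},\qquad s\ge0.
\end{equation}
\end{prop}

\begin{proof}
A time translation by $s\ge0$ changes $j$ and $k$ by at most $\log_2(2+s)$. Its operator norm for $N_T$ is therefore $O((2+s)^C)$, and $\M$ is bounded.

Take $r=m/p$ and $\mu\doteq ap-a-1$. Then $1-p\mu=\theta/2$, and $\nu=(\mu+1)/m<\max\{\mu,1/p\}$ because $m>p+1$. Also $\mu\ge0$ implies $1/p<a$. We can thus choose $\mu_0$ and $\alpha$ with
\[
\begin{cases}
\mu_0=\mu,\quad\max\{\mu,\nu\}<\alpha<1/p&\text{if }\theta>0,\\
\mu_0=\alpha=1/p&\text{if }\theta=0,\\
\max\{\nu,1/p\}<\mu_0=\alpha<\min\{\mu,a\}&\text{if }\theta<0.
\end{cases}
\]
In each case $\nu<\alpha$, $\mu_0<a$ and $\mu_0\le\min\{\mu,\alpha\}$. Summing \eqref{dyadic} in $l$ and then in $i$, we find
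\[
2^{aj}[1_{t\le T}EF]_{m,j,k}\lesssim N_T^*(F)\sum_{i\le j}2^{-\mu_0i}G(i-k)\lesssim N_T^*(F)\,2^{-\mu_0j+\alpha(j-k)}.
\]
For $2^j\le T+R+1$ we have $\sum_{k\le j}2^{k-p\mu_0j+p\alpha(j-k)}\lesssim\Lambda(T)$, which proves \eqref{N1}. With the factor $e^{-ct}$ we use $G(d)\le2^{ad}$ instead. The sum in $i$ is then $O(2^{-ak})$, which proves \eqref{N2}.

For \eqref{N3} normalize the data. Let $\chi(t)$ be smooth, zero near $t=0$ and one for $t\ge1$. Then $(1-\chi)W\in L^m$, and $\chi W=EF$ with $F\in L^2$ supported in $\Gamma\cap\{t\le1\}$. By \eqref{dyadic} with $r=2$ we get $[W]_{m,j,k}\lesssim2^{-aj}$, which suffices for bounded $k$. For large $k$, the explicit kernel and the mean value theorem give
\[
W=c_nZ\int g\,dx+O(2^{-aj-(a+1)k})\quad\text{on }D_{jk}.
\]
Since $(a+1)p>1$, this proves the case $s=0$. The general case follows from the translation bound and from $|Z(\cdot-s)-Z|\lesssim(2+s)^C2^{-aj-(a+1)k}$ on $D_{jk}$.
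\end{proof}

\section{Existence of local and global (in time) solutions}\label{s:ex}

An \emph{energy solution} on $[0,T)$ is a function $u\in L^p_{\rm loc}([0,T)\times\R^n)$ with $\vec u\in C([0,T),\HH)$ that takes the prescribed data and solves the equation in distributions. This is the regularity class of \cite{CP}.

\begin{thm}\label{thm:global}
\begin{enumerate}
\item[(i)] Let $n\ge2$, $p>\ps$ and $(n-4)p\le n$. For compactly supported data in $\HH$ and sufficiently small $\varepsilon$, problem \eqref{MGT} has a unique global energy solution.
\item[(ii)] If $(n-4)p>n$, there are compactly supported data in $\HH$ for which \eqref{MGT} has no energy solution, for any $\varepsilon>0$ and on any time interval $[0,T)$.
\end{enumerate}
\end{thm}

\subsection{Local theory}

Assume $(n-4)p\le n$. Then $u\mapsto|u|^p$ is Lipschitz from bounded sets of $H^2$ to $L^2$. Picard iteration gives a unique maximal energy solution, and uniqueness also holds backward in time. If the lifespan is finite, then $\|\vec u(t)\|_\HH\to\infty$ at its end. Two solutions whose data agree for $|x|\ge\rho$ agree for $|x|\ge t+\rho$, because their iterates do on successive short intervals. Moreover,
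\begin{equation}\label{energy}
\jb t^{-1}\|\vec u(t)\|_\HH\lesssim\|\vec u(0)\|_\HH+\int_0^t\|u(s)\|_{2p}^p\,ds.
\end{equation}

For $p<p_c$ and $p\le q<2p$, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|u\|_{2p}\lesssim\|u\|_q^{1-\vartheta}\|u\|_{H^2}^{\vartheta},\qquad
\vartheta=\frac{1/q-1/(2p)}{1/q-1/2+2/n}\in(0,1).
\end{equation}
We have $p\vartheta\le1$ exactly when $n(p-1)\le2q$. This holds for $q\ge p+1$, and also for $q=p$ if $(n-2)p\le n$. For such $q$, Gronwall's lemma gives
\begin{equation}\label{cont}
\int_0^T\jb t\|u(t)\|_q^{p(1-\vartheta)}dt<\infty\quad\Longrightarrow\quad\sup_{t<T}\jb t^{-1}\|\vec u(t)\|_\HH<\infty\qquad(T\le\infty).
\end{equation}
For data supported in $B_R$, the quantity $N_T(u)$ is continuous in $T$ and vanishes at $T=0$. By \eqref{cont} with $q=m$, the solution continues as long as $N_T(u)$ stays bounded.

\begin{lem}\label{lem:ext}
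Let $u$ be a global energy solution with rapidly decreasing data. Then $\vec u(t)$ is rapidly decreasing, locally uniformly in $t$. For all $\ell$ and $0<\eta<1$,
\[
\iint_{|x|\ge t+t^\eta}\jb x^\ell\big(|u|+|u|^p\big)\,dx\,dt<\infty.
\]
\end{lem}

\begin{proof}
Multiply the data by a cut-off that vanishes for $|x|\le\rho/2$ and equals one for $|x|\ge\rho$. The new data are $O(\rho^{-M})$ in $\HH$ for every $M$. By \eqref{energy} and continuity, for $\rho\ge\rho_0$ the corresponding solution exists up to time $\rho^{1/\eta}$ and is still $O(\rho^{-M})$ in $\HH$ for every $M$. It equals $u$ for $|x|\ge t+\rho$. Hence $|\vec u(t)|_*$ and $|u(t)|^p$ are $O(\rho^{-M})$ in $L^2(|x|\ge t+\rho)$ whenever $\rho\ge\max\{\rho_0,t^\eta\}$. Sum over dyadic $\rho$ and integrate in $t$. The remaining set $\{t+t^\eta\le|x|\le t+\rho_0\}$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

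\emph{(i) for $p<p_c$.} Here $\Lambda=\Lambda_0=1$. By \eqref{mem}, \eqref{N1} and \eqref{N3} we have $N_T(u)\le C\varepsilon+CN_T(u)^p$. By continuity $N_T(u)\le2C\varepsilon$, so the solution is global.

\emph{(i) for $p\ge p_c$.} Call $(q,r)$ admissible if $2\le q\le\infty$, $2\le r<\infty$ and $\frac1q\le a(\frac12-\frac1r)$, and attach to it the index $s=\frac n2-\frac nr-\frac1q$. For two admissible pairs, the Strichartz estimates \cite{KT} state that
\[
\||D|^{-s}e^{\pm it|D|}f\|_{L^qL^r}\lesssim\|f\|_2,\qquad
\Big\|\int_0^t|D|^{-s-\tilde s}e^{\pm i(t-\tau)|D|}F(\tau)\,d\tau\Big\|_{L^qL^r}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde r'}}.
\]
Let $q_0=\frac{2(n+1)}{n+3}$, $b=\max\{2,p\}$ and $X=L^{pq_0}_{t,x}\cap L^b_tL^{2p}_x$ on $[0,T]$. Energy solutions belong to $X$. The norm of $F=|u|^p$ in $L^{q_0}_{t,x}\cap L_t^{b/p}L^2_x$ is $O(\|u\|_X^p)$. We estimate the two parts of $u$ given by \eqref{dec}.

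By \eqref{mem} and Young's inequality, $\|h\|_{L^qL^2}\lesssim\varepsilon+\|u\|_X^p$ for all $q\ge2$. Sobolev's embedding gives the same bound for $(1-\Delta)^{-1}h$ in $X$.

Since $p\ge p_c$, both pairs defining $X$ are admissible. Their indices are $\frac n2-\frac{n+3}{2p}$ and $\frac n2-\frac n{2p}-\frac1b$. These lie in $[\frac12,2]$, and in $[\frac12,\frac32]$ if $p\le2$. The free part of $(1-\Delta)^{-1}(w-w_t)$ is a sum of half-waves with data in $\dot H^{1/2}\cap\dot H^2$, because $w_t(0)\in L^1\cap L^2$ and $n\ge2$. It is therefore $O(\varepsilon)$ in $X$. The Duhamel part is
\[
\sum_\pm\int_0^te^{\pm i(t-\tau)|D|}K_\pm(D)F(\tau)\,d\tau,\qquad K_\pm(\xi)=\frac{\pm(i|\xi|)^{-1}-1}{2(1+|\xi|^2)},
\]
and $|\xi|^{s+\tilde s}K_\pm$ is a Mikhlin multiplier for $1\le s+\tilde s\le2$. If $s\le\frac32$, we use $F\in L^{q_0}_{t,x}$, for which $\tilde s=\frac12$. If $s>\frac32$, then $b=p$ and we use $F\in L^1L^2$, for which $\tilde s=0$.

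Altogether $\|u\|_X\le C\varepsilon+C\|u\|_X^p$, and hence $\|u\|_X\le2C\varepsilon$. By \eqref{energy} the solution is global.

\emph{(ii).} Choose $q>\frac{2n}{n-4}$ with $L^{2p}+H^4\subset L^q_{\rm loc}$. Take a compactly supported $u_0\ge0$ in $H^2\setminus L^q$, and $u_1=u_2=0$. Suppose that $u$ is an energy solution on $[0,T)$. Then $h\in C([0,T),L^2)$ and
\[
e^th(t)=-\varepsilon\Delta u_0+\int_0^te^s|u(s)|^p\,ds.
\]
Fix $0\le\varphi\in C_0^\infty(0,T)$ with $\varphi\not\equiv0$, and put $V=\int\varphi u\,dt$ and $c=\varepsilon\int\varphi e^{-t}dt>0$. The identity above and H\"older's inequality show that $V\in L^{2p}$. The identity also gives $\int\varphi''u\,dt-\Delta V\ge-c\Delta u_0$, that is,
\[
(1-\Delta)(V-cu_0)\ge g\doteq V-cu_0-\int\varphi''u\,dt\in H^2.
\]
As $(1-\Delta)^{-1}$ preserves positivity, $0\le cu_0\le V-(1-\Delta)^{-1}g\in L^{2p}+H^4$. This contradicts $u_0\notin L^q$.\qed

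\section{Sharp lifespan estimates}\label{s:life}

Put $w_0\doteq\beta u_1+u_0$ and $w_1\doteq\beta u_2+u_1$. Nonzero data fall into two cases, in which we define an effective amplitude $\delta$ and a mass $\mathfrak m$:
\[
\begin{array}{llll}
\text{(A)}&(w_0,w_1)\ne(0,0):&\delta\doteq\varepsilon,&\mathfrak m\doteq\int w_1\,dx;\\[3pt]
\text{(B)}&(w_0,w_1)=(0,0):&\delta\doteq\varepsilon^p,&\mathfrak m\doteq p^{-1}\int|u_0|^p\,dx>0.
\end{array}
\]

\begin{thm}\label{thm:life}
Let $n\ge1$ and $1<p\le\ps$, and let $(u_0,u_1,u_2)\in\HH$ be nonzero and compactly supported. For sufficiently small $\varepsilon$ the following hold, with constants independent of $\varepsilon$. If $p=\ps$, then
\[
\log T(\varepsilon)\approx\delta^{-p(p-1)}.
\]
If $p<\ps$, then
\[
T(\varepsilon)\approx\begin{cases}
\delta^{-(p-1)/2}&\text{if }n=1,\ \mathfrak m\ne0,\\
\delta^{-(p-1)/(3-p)}&\text{if }n=2,\ p<2,\ \mathfrak m\ne0,\\
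\delta^{-1}(\log(1/\delta))^{-1/2}&\text{if }n=2,\ p=2,\ \mathfrak m\ne0,\\
\delta^{-2p(p-1)/\theta}&\text{otherwise.}
\end{cases}
\]
\end{thm}

The data of \cite{CP} belong to case (A). The bounds obtained there are thus sharp, except in the three low-dimensional cases above, where the lifespan is shorter.

\subsection{Iteration frame}

For $j\ge0$ we use the functional
\[
Y_j=Y_j(u)\doteq2^{(ap-n)j}\int_{2^j}^{2^{j+1}}\!\!\int_{|x|\le2t}|u|^p\,dx\,dt.
\]
For functions supported in $\Gamma$, H\"older's inequality gives $Y_j(u)\lesssim N_{2^{j+1}}(u)^p$.

Let $w=u_t+u$ solve $\Box w=F$, with rapid decay in $x$. Let $\psi$ be a smooth free wave that is bounded together with its derivatives. Then
\begin{equation}\label{P}
P(t)\doteq\int(w_t\psi-w\psi_t)\,dx=P(0)+\int_0^t\!\!\int F\psi\,dx\,ds.
\end{equation}
Fix $0\le\varphi\in C_0^\infty(1,2)$ with integral one. Put $\varphi_T=T^{-1}\varphi(\cdot/T)$ and $\bar P(T)\doteq\int\varphi_TP\,dt$. Integrating by parts twice in time, we get $\bar P(T)=\iint u\,(\partial_t-1)(\varphi_T'\psi+2\varphi_T\psi_t)$. For $T\ge1$ this gives
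\begin{equation}\label{Pbar}
|\bar P(T)|\lesssim T^{-1}\int_T^{2T}\!\!\int|u|\big(T^{-1}|\psi|+|\psi_t|+|\psi_{tt}|\big)\,dx\,dt.
\end{equation}

With $d\omega$ the normalized measure on $\mathbb S^{n-1}$, we mostly use the free waves
\[
\psi_\chi(t,x)\doteq\int_{\mathbb S^{n-1}}\chi(t-x\cdot\omega)\,d\omega,
\]
and then write $P_\chi$ for $P$. Suppose that $\chi$ is supported in $(-\infty,\lambda]$, where $0<\lambda\le\min\{\rho,t/2\}$. Estimating the measure of the cap $\{x\cdot\omega\ge t-\lambda\}$, we obtain
\begin{equation}\label{cap}
\psi_\chi=0\ \text{ for }|x|<t-\lambda,\qquad|\psi_\chi|\lesssim\|\chi\|_\infty(\rho/t)^a\ \text{ for }|x|\le t+\rho.
\end{equation}

\begin{prop}\label{prop:frame}
Let $p\le\ps$, let $\gamma\doteq\frac\theta{2(p-1)}$, and let $u$ be an energy solution on $[0,2^{j+2}]$. Then
\begin{equation}\label{apriori}
Y_j\le C2^{-\gamma j}.
\end{equation}
If the data are supported in $B_R$, and $k_0\ge0$ satisfies $2^{k_0-1}\ge R$, then
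\begin{equation}\label{frame}
\sum_{k_0\le k\le j-4}2^{k\theta/2}Y_k^p\le CY_j.
\end{equation}
Here $C=C(n,p)$. If instead $u$ is global and has rapidly decreasing data, then
\begin{equation}\label{frame2}
\sum_{j/2\le k\le j-4}2^{k\theta/2}Y_k^p\le CY_j+o(1)\qquad(j\to\infty).
\end{equation}
\end{prop}

\begin{proof}
Let $T=2^j$. Take $\Phi_0\in C_0^\infty((\frac12,4)\times B_5)$ with $0\le\Phi_0\le1$ and $\Phi_0=1$ on $[1,2]\times B_4$. Put $\Phi=\Phi_0(t/T,x/T)^\ell$ with an integer $\ell\ge3p'$. Then $|(1-\partial_t)\Box\Phi|\lesssim T^{-2}\Phi^{1/p}$. Testing the equation with $\Phi$ and using H\"older's inequality, we get
\begin{equation}\label{mass}
\iint|u|^p\Phi\,dx\,dt\lesssim T^{n+1-2p'}.
\end{equation}
Since $ap+1-2p'=-\gamma$, this proves \eqref{apriori}.

For $|s|\le T/2$ set
\[
g(s)\doteq T^{-1-a}\int_T^{2T}\!\!\int_{|x|=t-s}|u|\,dS\,dt,
\]
and put $g=0$ elsewhere. H\"older's inequality gives $\|g\|_p^p\lesssim Y_j$.

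Let $\chi=\chi_0(\cdot/2^k)$, where $\chi_0\ge0$ is smooth, is supported in $[\frac12,8]$ and equals one on $[1,6]$. The hemisphere $x\cdot\omega\le0$ shows that $\psi_\chi\ge\frac12$ on the region defining $Y_k$. For data supported in $B_R$ and $k\ge k_0$ we have $P_\chi(0)=0$. So \eqref{P}, \eqref{Pbar} and \eqref{cap} with $\lambda=\rho=2^{k+3}$ yield, for $k\le j-4$,
\begin{equation}\label{step}
2^{(n-ap)k}Y_k\lesssim2^{(a-1)k}\int_{|s|\le2^{k+3}}g(s)\,ds.
\end{equation}
As $1+p(n-ap-a)=\theta/2$, Hardy's inequality now gives
\[
\sum_k2^{k\theta/2}Y_k^p\lesssim\sum_k2^k\Big(2^{-k}\int_{|s|\le2^{k+3}}g\,ds\Big)^p\lesssim\|g\|_p^p\lesssim Y_j.
\]

For rapidly decreasing data, two terms must be added to the right side of \eqref{step}. One is $|P_\chi(0)|$, which involves only $|x|\ge2^{k-1}$. The other is the part of \eqref{Pbar} with $|x|\ge t+2^{k+3}$. For $k\ge j/2$ both are $O(2^{-\ell j})$ for every $\ell$, by the decay of the data and Lemma \ref{lem:ext}. This proves \eqref{frame2}.
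\end{proof}

\subsection{Lower bounds for the lifespan and for the functional}

Let the data be supported in $B_R$. We define a profile $U$ and an unknown $v$ as follows.
\begin{itemize}
\item In case (A), $W$ is the free wave with data $(w_0,w_1)$, $U\doteq e^{-t}u_0+\M W$ and $v\doteq u$.
\item In case (B), $W\doteq E(e^{-pt}|u_0|^p)$, $U\doteq\M W$ and $v\doteq u-\varepsilon e^{-t}u_0$.
\end{itemize}
Put $\Theta\doteq\Lambda_0$ if $\mathfrak m\ne0$, and $\Theta\doteq1$ otherwise.

\begin{lem}\label{lem:profile}
We have $N_T(U)^p\lesssim\Theta(T)$ for $T\ge2$, and $Y_j(U)\gtrsim\Theta(2^j)$ for large $j$.
\end{lem}

\begin{proof}
In case (B), $W=\int_0^\infty e^{-ps}W_0(\cdot-s)\,ds$, where $W_0$ is the free wave with data $(0,|u_0|^p)$. In both cases \eqref{N3} therefore gives $N_\infty(U-c_n\mathfrak mZ)<\infty$, and the upper bound follows.

If $\Theta$ is unbounded, then $n\le2$, $c_n\mathfrak m\ne0$ and $Y_j(Z)\approx\Theta(2^j)$. The triangle inequality gives the lower bound.

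Let $\Theta=1$. We choose a free wave $\psi$ with $C_0^\infty$ data whose pairing $P(t)$ with $W$ has a nonzero limit. In case (A) this is possible because $P$ is constant. In case (B) take $\psi(0)=0$ and $\psi_t(0)\ge0$, not identically zero; the limit is then $\int|u_0|^p(p^2-\Delta)^{-1}\psi_t(0)\,dx>0$. The classical estimate $|\partial_t^i\psi|\lesssim\jb t^{-a}\jb{t-|x|}^{-a-i}$ (see \cite[Section 6.2]{H}) bounds the bracket in \eqref{Pbar} by $CT^{-a}\jb{t-|x|}^{-1}$. By H\"older's inequality, $1\lesssim|\bar P(2^j)|\lesssim Y_j(U)^{1/p}$.
\end{proof}

For a small constant $\eta\in(0,1)$, define $T_\varepsilon$ by
\begin{equation}\label{Teps}
\delta^{p(p-1)}\Theta(T_\varepsilon)^{p-1}\Lambda(T_\varepsilon)=\eta.
\end{equation}
Solving \eqref{Teps} gives exactly the orders listed in Theorem \ref{thm:life}. We claim that, for $2\le T\le T_\varepsilon$ and all $t\le T$ in the interval of existence,
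\begin{equation}\label{boot}
N_t(v-\delta U)\lesssim\Lambda(T)^{1/p}N_t(v)^p+\varepsilon^{\frac{p-1}{p+1}}N_t(v).
\end{equation}
In case (A) this is \eqref{N1}, since $v-\delta U=\M E|v|^p$. In case (B) we have $v-\delta U=\M EF$, where
\[
|F|=\big||\varepsilon e^{-t}u_0+v|^p-|\varepsilon e^{-t}u_0|^p\big|\lesssim|v|^p+\varepsilon^{p-1}e^{-(p-1)t/2}|e^{-t/2}u_0|^{p-1}|v|.
\]
Split $F$ accordingly and apply \eqref{N1} and \eqref{N2}. The second part contributes $O(\varepsilon^{p-1}\Theta(T)^{1/p}N_t(v))$. Now $\Theta^2\lesssim\Lambda$, because $\theta\ge4$ whenever $ap\le1$. So \eqref{Teps} gives $\Theta(T)^{p+1}\lesssim\varepsilon^{-p^2(p-1)}$, and \eqref{boot} follows.

For small $\eta$ and $\varepsilon$, Lemma \ref{lem:profile}, \eqref{boot} and continuity in $t$ give $N_t(v)\lesssim\delta\Theta(T)^{1/p}$. Hence $T(\varepsilon)>T_\varepsilon$, which proves the lower bounds in Theorem \ref{thm:life}. We also obtain
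\[
N_T(v-\delta U)\le C\big(\eta^{1/p}+\varepsilon^{\frac{p-1}{p+1}}\big)\delta\,\Theta(T)^{1/p},\qquad2\le T\le T_\varepsilon,
\]
with $C$ independent of $\eta$. Let $J\doteq\lfloor\log_2T_\varepsilon\rfloor-1$. Since $2^{J/2}\ge\varepsilon^{-c}$ for some $c>0$, we have $Y_k(\varepsilon e^{-t}u_0)=o(\delta^p)$ uniformly for $k\ge J/2$. Fixing $\eta$ small enough and using Lemma \ref{lem:profile} again, we arrive at
\begin{equation}\label{seed}
Y_k(u)\gtrsim\delta^p\Theta(2^k),\qquad J/2\le k\le J.
\end{equation}

\subsection{Upper bound estimate for the lifespan}

\emph{Subcritical case.} By \eqref{Teps} and \eqref{seed}, $Y_J\gtrsim\Lambda(2^J)^{-1/(p-1)}=2^{-\gamma J}$. Let $j\ge J+4$ and $2^{j+2}<T(\varepsilon)$. Then \eqref{apriori} and \eqref{frame} give
\[
2^{-\gamma j}\gtrsim Y_j\gtrsim2^{J\theta/2}Y_J^p\gtrsim2^{-\gamma J}.
\]
As $\gamma>0$, we get $j\le J+C$. Hence $T(\varepsilon)\lesssim T_\varepsilon$.

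\emph{Critical case.} Here $\Theta=1$ and $J\approx\delta^{-p(p-1)}$. Put $\Sigma_j\doteq\sum_{k=k_0}^jY_k^p$. By \eqref{seed}, $\Sigma_J\gtrsim J\delta^{p^2}\approx\delta^p$. As long as $2^{j+2}<T(\varepsilon)$, Proposition \ref{prop:frame} gives
\[
c\,\Sigma_{j-4}\le Y_j\le C.
\]
If $\Sigma_i\ge s$, then each term with index at least $i+4$ is at least $(cs)^p$. So the sum reaches $2s$ within $4+c^{-p}s^{1-p}$ further steps. Starting from $s\approx\delta^p$ and doubling repeatedly, the sum would exceed $C/c$ after $O(\log(1/\delta)+\delta^{-p(p-1)})$ steps. Hence $\log T(\varepsilon)\lesssim\delta^{-p(p-1)}$, and Theorem \ref{thm:life} is proved.\qed

\section{Blow-up and global solutions without compact support}\label{s:class}

In this section $n\ge1$ and $1<p\le\ps$. For $\phi\in H^2$ put $\vec\phi\doteq(\phi,-\phi/\beta,\phi/\beta^2)$. These are the data of the linear solution $e^{-t/\beta}\phi$.

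\begin{thm}\label{thm:threshold}
\begin{enumerate}
\item[(i)] If $(u_0,u_1,u_2)\in\HH_{p/\beta}$ is nonzero, then $T(\varepsilon)<\infty$ for every $\varepsilon>0$.
\item[(ii)] Let $0\le\kappa<p/\beta$. Whenever $\|\vec\phi\|_{\HH_\kappa}$ is sufficiently small, there is a global energy solution with
\[
\|\vec u(t)-e^{-t/\beta}\vec\phi\|_{\HH_\kappa}\lesssim e^{-pt/\beta}\|\vec\phi\|_{\HH_\kappa}^p,\qquad t\ge0.
\]
In particular, (i) fails in $\HH_\kappa$, even for arbitrarily small data.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:class}
Let $u$ be a global energy solution with rapidly decreasing data. Then $\iint\jb t^\ell|u|^p\,dx\,dt<\infty$ for all $\ell$. Assume in addition one of the following:
\begin{enumerate}
\item[(a)] $(n-2)p\le n$, which is automatic for $n\le4$;
\item[(b)] $\|u(t)\|_{H^1}$ grows at most polynomially;
\item[(c)] $\|\jb x^{\ell_0}|\vec u(0)|_*\|_2\le c_0$, for suitable $\ell_0=\ell_0(n,p)$ and $c_0=c_0(n,p,\beta)>0$.
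\end{enumerate}
Then there is $\phi\in H^2$ such that $\|\vec u(t)-e^{-t/\beta}\vec\phi\|_\HH=O(e^{-pt/\beta})$. The profile $\phi$ determines $u$. In particular, $\phi=0$ only if $u=0$.
\end{thm}

\subsection{Global solutions do not radiate}

\begin{prop}\label{prop:norad}
Let $u$ be a global energy solution with rapidly decreasing data. Then, for every $\chi\in C_0^\infty(\R)$,
\begin{equation}\label{norad}
\int_0^\infty\!\!\int|u|^p\psi_\chi\,dx\,dt=-P_\chi(0).
\end{equation}
\end{prop}

\begin{proof}
First, $\liminf Y_j=0$. This follows from \eqref{apriori} if $\theta>0$, and from \eqref{apriori} and \eqref{frame2} if $\theta=0$.

Let $\mathcal N$ be the image of the measure $|u|^p\,dt\,dx\,d\omega$ under the map $(t,x,\omega)\mapsto t-x\cdot\omega$. We claim that $\mathcal N((-\infty,\lambda])<\infty$ for every $\lambda>0$. By Lemma \ref{lem:ext} it suffices to consider large $t$ and $|x|\le t+t^\eta$. By \eqref{cap} and \eqref{mass}, the part of this region with $2^j\le t\le2^{j+1}$ contributes
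\[
O\big(2^{j(n+1-2p'-a+a\eta)}\big).
\]
This is summable for small $\eta$, since $p<p_c$ is equivalent to $2p'>n+1-a$.

Consequently
\[
\mathcal R(\chi)\doteq P_\chi(0)+\int\chi\,d\mathcal N=\lim_{t\to\infty}P_\chi(t)
\]
defines a distribution on $\R$. The claim and the decay of the data show that $\mathcal R(\chi(\cdot+\rho))\to0$ as $\rho\to+\infty$.

Let $\chi$ be supported in $[-\lambda,\lambda]$ and let $\ell\ge n$ be an integer. For large $t$ and $|x|\le2t$ we have
\begin{equation}\label{osc}
|\psi_{\chi^{(\ell)}}(t,x)|\lesssim t^{-a}\jb{t-|x|}^{-1}.
\end{equation}
This is clear for $n=1$, and it follows from \eqref{cap} for $|x|\le t+2\lambda$. In the remaining case write
\[
\psi_{\chi^{(\ell)}}(t,x)=c\int_{-1}^1\chi^{(\ell)}(t-|x|z)(1-z^2)^{a-1}dz.
\]
On the support of the integrand, $z>0$ and $1-z\approx(|x|-t)/|x|$. So $\ell$ integrations by parts give the bound $C|x|^{-a}(|x|-t)^{a-1-\ell}$, which proves \eqref{osc}.

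Insert \eqref{osc} with $\ell=n,n+1,n+2$ into \eqref{Pbar}, with $T=2^j$. Use Lemma \ref{lem:ext} for $|x|\ge t+T/2$. With $g$ as in the proof of Proposition \ref{prop:frame}, we get
\[
|\bar P_{\chi^{(n)}}(2^j)|\lesssim\int g(s)\jb s^{-1}ds+o(1)\lesssim Y_j^{1/p}+o(1).
\]
Therefore $\mathcal R(\chi^{(n)})=0$ for all $\chi$, and $\mathcal R$ is a polynomial. Its decay at $-\infty$ forces $\mathcal R=0$.
\end{proof}

Apply \eqref{norad} to nonnegative cut-offs of $\chi(s)=\jb s^\ell$. The hemisphere $x\cdot\omega\le0$ gives $\psi_\chi\ge\frac12\jb t^\ell$, so Fatou's lemma yields
\begin{equation}\label{moments}
\int_0^\infty\jb t^\ell\|u(t)\|_p^p\,dt\le C_\ell\big\|\jb x^{\ell+n}|\vec u(0)|_*\big\|_2 .
\end{equation}
This is the first assertion of Theorem \ref{thm:class}. By H\"older's inequality it implies
\begin{equation}\label{moments2}
\int_0^\infty\jb t^\ell\|u(t)\|_p^b\,dt<\infty\qquad\text{for all }\ell\text{ and }0<b\le p.
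\end{equation}

\subsection{Proof of Theorem \ref{thm:class}}

Write $F=|u|^p$ and $z(t)=\|\vec u(t)\|_\HH$.

\emph{Step 1: $z(t)\lesssim\jb t$.} Under (a), use \eqref{moments2} and \eqref{cont} with $q=p$.

Under (b), we have $\|u\|_{p+1}\lesssim\|u\|_p^{b}\|u\|_{H^1}^{1-b}$ for some $b\in(0,1)$, because $(n-2)(p+1)<2n$. Hence \eqref{moments2} and \eqref{cont} apply with $q=p+1$.

Under (c), put $\bar z(T)=\sup_{t\le T}z(t)/\jb t$. Combine \eqref{energy}, \eqref{GN} with $q=p$, and \eqref{moments} with $\ell$ large in terms of $n$ and $p$. This gives
\[
\bar z(T)\le Cc_0+Cc_0^{1-\vartheta}\bar z(T)^{p\vartheta}.
\]
For small $c_0$, continuity gives $\bar z\le1$.

\emph{Step 2: $w$ is the advanced solution.} By Step 1, \eqref{GN} with $q=p$, and \eqref{moments2}, we have $\int\jb t^\ell\|F(t)\|_2\,dt<\infty$ for all $\ell$. Thus
\[
\tilde w(t)\doteq\int_t^\infty\frac{\sin((s-t)|D|)}{|D|}F(s)\,ds
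\]
solves $\Box\tilde w=F$, and $(\tilde w,\tilde w_t)$ decays in $H^1\times L^2$ faster than any power of $t$.

Let $\psi$ be a free wave with $C_0^\infty$ data. Its pairing \eqref{P} with the free wave $w-\tilde w$ is constant. Its pairing with $\tilde w$ tends to zero. The averages $\bar P(T)$ of its pairing with $w$ tend to zero by \eqref{Pbar} and \eqref{moments2}. So the constant vanishes for every $\psi$, and $w=\tilde w$.

\emph{Step 3: exponential decay.} By Step 2 and \eqref{dec}, for $t\ge t_0\ge0$,
\[
z(t)\lesssim e^{-(t-t_0)}z(t_0)+\int_{t_0}^te^{-(t-s)}\|F(s)\|_2\,ds+\int_t^\infty\jb s\|F(s)\|_2\,ds.
\]
With $t_0=0$ this shows that $z$ decays faster than any power. Let $\varrho_L(t)=e^{\min\{t,L\}}$ and $A_L=\sup_{t\ge t_0}\varrho_L(t)z(t)<\infty$. The function $\varrho_L$ is nondecreasing and $e^{-t}\varrho_L$ is nonincreasing. Using $\|F\|_2\lesssim z^p$, we obtain
\[
A_L\le Ce^{t_0}z(t_0)+CA_L\int_{t_0}^\infty\jb s\,z(s)^{p-1}\,ds.
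\]
For large $t_0$ the last term can be absorbed. Letting $L\to\infty$ gives $z(t)\lesssim e^{-t}$.

\emph{Step 4: the profile.} Now $\|F(t)\|_2\lesssim e^{-pt}$, so $h_\infty\doteq\lim_{t\to\infty}e^th(t)$ exists in $L^2$, and
\[
h(t)=e^{-t}h_\infty-\int_t^\infty e^{s-t}F(s)\,ds.
\]
Set $\phi\doteq(1-\Delta)^{-1}h_\infty$. By \eqref{dec}, this formula and Step 2 together say that
\begin{equation}\label{LP}
\vec u(t)=e^{-t}\vec\phi-\int_t^\infty S(t-s)(0,0,|u(s)|^p)\,ds.
\end{equation}
Since $\|S(t-s)\|\lesssim e^{s-t}$ for $s\ge t$, the integral is $O(e^{-pt})$.

Suppose that $\vec u$ and $\vec v$ are both $O(e^{-t})$ and solve \eqref{LP} with the same $\phi$. Then $d\doteq\sup_{t\ge t_1}e^t\|\vec u-\vec v\|_\HH$ satisfies $d\le Ce^{-(p-1)t_1}d$. Hence $u=v$ for large times, and by backward uniqueness for all times.\qed

\subsection{Proof of Theorem \ref{thm:threshold}}

\emph{(i).} Let $u$ be global with $\vec u(0)\in\HH_p$. We show that $u=0$.

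For $L\ge4$, let $\chi(s)$ be $e^{ps}$ times a nonnegative cut-off that equals one on $[0,L]$, is supported in $[-1,L+1]$, and has $C^1$ norm bounded independently of $L$. Then $|\chi|+|\chi'|\lesssim\min\{e^{ps},e^Le^{(p-1)s}\}$. For fixed $\lambda>0$ we have $\int e^{\lambda x\cdot\omega}d\omega\lesssim\jb x^{-a}e^{\lambda|x|}$. Therefore
\[
|\psi_\chi(0,x)|+|\partial_t\psi_\chi(0,x)|\lesssim\jb x^{-a}e^{p|x|}\min\{1,e^{L-|x|}\}.
\]
The Cauchy--Schwarz inequality gives $|P_\chi(0)|\lesssim L^{1/2}$. On the other hand, $\psi_\chi\ge\frac12e^{pt}$ for $t+|x|\le L$. By \eqref{norad},
\[
\iint_{t+|x|\le L}|e^tu|^p\,dx\,dt\lesssim L^{1/2}.
\]
Hence, for large $L$, there is $t_L\in[L/4,L/2]$ such that
\begin{equation}\label{tL}
\int_{t_L+1}^{t_L+2}\!\!\int_{|x|\le L/4}|e^tu|^p\,dx\,dt\lesssim L^{-1/2}.
\end{equation}

Let $0\le f\in C_0^\infty(\R^n)$ and $Q(t)\doteq e^t\int h(t)f\,dx$. The function $Q$ is nondecreasing, because $\partial_t(e^th)=e^t|u|^p$. With $\varphi$ as in Section \ref{s:life}, \eqref{tL} gives
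\[
\int\varphi(t-t_L)Q(t)\,dt=\iint u\,\Box\big(e^t\varphi(t-t_L)f(x)\big)\,dx\,dt\longrightarrow0\qquad(L\to\infty).
\]
So $Q(t)$ increases to zero for every such $f$. It follows that
\[
e^{-t}h(0)\le h(t)\le0.
\]
In particular $\Box u=h\in L^1((0,\infty),L^2)$, and the energy inequality for the wave equation gives $\|u(t)\|_{H^1}\lesssim\jb t$. Thus condition (b) of Theorem \ref{thm:class} holds. Since $Q(t)\to0$ for every $f$, we have $h_\infty=0$. Hence $\phi=0$ and $u=0$.

\emph{(ii).} We solve \eqref{LP} by the Lyapunov--Perron method, in the space of continuous $\HH_\kappa$-valued functions with finite norm $\|\vec u\|\doteq\sup_{t\ge0}e^t\|\vec u(t)\|_{\HH_\kappa}$. Sobolev's embedding gives
\[
\big\|e^{\kappa|x|}(|u(s)|^p-|v(s)|^p)\big\|_2\lesssim e^{-ps}(\|\vec u\|+\|\vec v\|)^{p-1}\|\vec u-\vec v\|.
\]
Since $\max\{1,\kappa\}<p$, we also have
\[
\int_t^\infty\jb{s-t}^2e^{\max\{1,\kappa\}(s-t)}e^{-ps}\,ds\lesssim e^{-pt}.
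\]
By Proposition \ref{prop:weight}, the right side of \eqref{LP} is a contraction on the ball of radius $2\|\vec\phi\|_{\HH_\kappa}$ when this radius is small. The fixed point is a global energy solution and satisfies the stated estimate. That estimate at $t=0$ shows that $\vec u(0)\ne0$ if $\phi\ne0$.\qed

\section{Concluding remarks}\label{s:end}

For compactly supported data in $\HH$ the picture is now complete. If $p\le\ps$, every nonzero solution blows up, and Theorem \ref{thm:life} gives the lifespan for small data. If $p>\ps$ and $(n-4)p\le n$, small solutions are global. For larger $p$, even local existence fails in this class.

Two questions are not settled here. First, let $n\ge5$ and $\frac n{n-2}<p\le\ps$. We do not exclude a global solution with large, rapidly decreasing data outside $\HH_{p/\beta}$ whose $H^1$ norm is not polynomially bounded. Theorem \ref{thm:threshold} is not affected by this. Second, the counterexample in Theorem \ref{thm:global}(ii) is unbounded, so global existence may hold for some $p>\frac n{n-4}$ if the data are smoother.

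\begin{thebibliography}{99}\small
\bibitem{BSY} L. Bernhardt, V. Schlue, D. Yu, John's blow up examples and scattering solutions for semi-linear wave equations, arXiv:2404.12878.
\bibitem{CI} W. Chen, R. Ikehata, The Cauchy problem for the Moore--Gibson--Thompson equation in the dissipative case, arXiv:2006.00758.
\bibitem{CMQ} W. Chen, M. Ma, X. Qin, $L^p-L^q$ estimates for the dissipative and conservative Moore--Gibson--Thompson equations, arXiv:2503.01527.
\bibitem{CP} W. Chen, A. Palmieri, Nonexistence of global solutions for the semilinear Moore--Gibson--Thompson equation in the conservative case, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1909.08838.
\bibitem{CP2} W. Chen, A. Palmieri, A blow-up result for the semilinear Moore--Gibson--Thompson equation with nonlinearity of derivative type in the conservative case, Evol. Equ. Control Theory 10 (2021); arXiv:1909.09348.
\bibitem{GLS} V. Georgiev, H. Lindblad, C. D. Sogge, Weighted Strichartz estimates and global existence for semilinear wave equations, Amer. J. Math. 119 (1997).
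\bibitem{H} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, J. Differential Equations 267 (2019).
\bibitem{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979).
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{LZ} N.-A. Lai, Y. Zhou, An elementary proof of Strauss conjecture, J. Funct. Anal. 267 (2014).
\bibitem{LS} H. Lindblad, C. D. Sogge, Long-time existence for small amplitude semilinear wave equations, Amer. J. Math. 118 (1996).
\bibitem{MYFY} S. Ming, H. Yang, X. Fan, J. Yao, Blow-up and lifespan estimates of solutions to semilinear Moore--Gibson--Thompson equations, Nonlinear Anal. Real World Appl. 62 (2021).
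\bibitem{MP} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{Si} T. C. Sideris, Nonexistence of global solutions to semilinear wave equations in high dimensions, J. Differential Equations 52 (1984).
\bibitem{Ta} H. Takamura, Improved Kato's lemma on ordinary differential inequality and its application to semilinear wave equations, arXiv:1412.2550.
\bibitem{TW} H. Takamura, K. Wakasa, The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions, J. Differential Equations 251 (2011).
\bibitem{T} D. Tataru, Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{YZ} B. T. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions, J. Funct. Anal. 231 (2006).
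\bibitem{Z} Y. Zhou, Blow up of solutions to semilinear wave equations with critical exponent in high dimensions, Chin. Ann. Math. Ser. B 28 (2007).
\bibitem{ZL} Z. Zhou, Y. Lu, Global solutions to semilinear wave equations with space-time weights, arXiv:2612.20955.
\end{thebibliography}

\end{document}
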